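\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cC{\mathcal C}
\def\F{\mathbb F}
\def\bG{\mathbf G}
\def\bT{\mathbf T}
\def\bL{\mathbf L}
\def\bM{\mathbf M}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\PSL{\mathrm{PSL}}
\def\St{\mathrm{St}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}

\title{An Erd\H{o}s-Ko-Rado theorem for groups of Lie type\\ acting on maximal flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
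We determine the largest intersecting sets for the action of $\GL_n(q)$ on the maximal flags of $\F_q^n$. For all $n$ and $q$, they are exactly the cosets of Borel subgroups. We prove the same for every split reductive group over $\F_q$ acting on its building, provided that $q>3|\Phi|+1$, where $\Phi$ is the root system. This extends the theorem of Meagher and Spiga on the projective line to arbitrary rank. The upper bound is a ratio bound with weights built from Deligne-Lusztig characters. For the classification we lift eigenvectors from parabolic quotients, in a similar spirit to work of De Beule, Mattheus and Metsch.
\end{abstract}

\tableofcontents

\section{Introduction}

Let a finite group $G$ act transitively on a set. A subset $S\subseteq G$ is \emph{intersecting} if $g^{-1}h$ has a fixed point for all $g,h\in S$. Equivalently, $S$ is an independent set in the derangement graph of the action. Cosets of point stabilizers are intersecting, and the Erd\H{o}s-Ko-Rado (EKR) problem asks whether they are the largest examples, and the only ones of that size \cite{GM16}. Both statements fail for many actions \cite{BM15}.

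For groups of Lie type, the basic action is the one on the maximal flags of the building. In rank one it is $2$-transitive, and the bound is due to Meagher, Spiga and Tiep \cite{MST16}. The largest sets were classified for $\PGL_2(q)$ by Meagher and Spiga \cite{MS11}, and for $\PSL_2(q)$ by Long, Plaza, Sin and Xiang \cite{LPSX18}. In higher rank, the closest results concern a single subspace instead of a flag. Spiga \cite{Spiga19} solved the problem for $\PGL_n(q)$ on points, and Ernst and Schmidt \cite{ES23} proved the bound for $\GL_n(q)$ on $t$-spaces when $n$ is large compared to $t$. For maximal flags, such results cannot give a bound below the order of the stabilizer of a subspace, which is roughly $q^{3n^2/4}$ or more. The stabilizer of a maximal flag has order roughly $q^{n(n+1)/2}$. As far as we know, the problem for maximal flags was open in every rank greater than one.

Our approach shares the passage from maximal to partial flags with work of De Beule, Mattheus and Metsch \cite{DBMM24} on a different question, namely sets of pairwise non-opposite flags. They obtain eigenvectors of a large graph by imposing invariance under a parabolic subgroup, so that the calculation takes place in a small quotient. They find that partial flags govern the spectral behaviour of maximal flags, and they suggest that this interplay might itself lead to classification results. We show that a similar interplay does so for derangement graphs. Our eigenvectors are invariant under the unipotent radical of a parabolic subgroup, and they are lifted from the derangement graph of the Levi quotient. In contrast with \cite{DBMM24}, they lie in the orthogonal complement of the eigenspace of the smallest eigenvalue. They force a largest intersecting set to induce a largest intersecting set on every residue, and this local information determines it.

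We do not treat twisted groups, and outside the general linear groups we need a lower bound on $q$. These cases remain open.

\medskip
\noindent\textbf{Results.} A matrix fixes a maximal flag of $\F_q^n$ precisely when all its eigenvalues lie in $\F_q$. Our main result can therefore be stated as follows.

\begin{theorem}\label{thm:GL}
Let $n\geq1$ and let $q$ be any prime power. Suppose that $S\subseteq\GL_n(q)$ and that $g^{-1}h$ is triangularizable over $\F_q$ for all $g,h\in S$. Then
\[|S|\leq(q-1)^nq^{n(n-1)/2}.\]
Equality holds if and only if there are maximal flags $c$ and $c'$ with $S=\{g\in \GL_n(q): gc=c'\}$.
\end{theorem}

The proof is uniform in the Lie type.

\begin{theorem}\label{thm:Lie}
Let $G$ be the group of $\F_q$-points of a split connected reductive group with root system $\Phi$, let $B$ be a Borel subgroup of $G$, and suppose that $q>3|\Phi|+1$. Then every intersecting set for the action on $G/B$ has at most $|B|$ elements. Equality holds if and only if it is a coset of a conjugate of $B$.
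\end{theorem}

The centre acts trivially on flags, so both theorems pass to central quotients such as $\PGL_n(q)$ and the simple Chevalley groups. The same weights give a further family of sharp bounds.

\begin{theorem}\label{thm:roots}
Let $G$ be as in Theorem~\ref{thm:GL} or Theorem~\ref{thm:Lie}, let $r$ be the dimension of a maximal torus, and let $d$ divide $q-1$. Suppose that $S\subseteq G$ and that the semisimple part of $g^{-1}h$ has order dividing $d$ for all $g,h\in S$. Then $|S|\leq d^rq^{|\Phi|/2}$, and this is sharp.
\end{theorem}

\begin{remark}
For $d=1$, this says that a set whose quotients are all unipotent is no larger than a Sylow subgroup in the defining characteristic.
\end{remark}

\noindent\textbf{Structure of the paper.} Section~\ref{sec:previous} fixes notation and lists the results that we quote. The upper bounds are proved in Section~\ref{sec:bound}. In Section~\ref{sec:quotient} we lift eigenvectors from parabolic quotients, and in Section~\ref{sec:ranks} we use them to classify the largest sets, one rank at a time.

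\section{Previous results}\label{sec:previous}

Let $\bG$ be a connected reductive group which is split over $\F_q$, with Frobenius map $F$. Algebraic groups are written in boldface, and their groups of $\F_q$-points in ordinary type. Fix a split maximal torus $\bT$ of dimension $r$ and a Borel subgroup $B=TU$. Let $W$ be the Weyl group, $I$ its set of simple reflections, and $N=|\Phi|/2$. Then $|T|=(q-1)^r$ and $|U|=q^N$. By the \emph{rank} we mean $|I|$. For $J\subseteq I$, let $P_J=U_J\rtimes L_J$ be the standard parabolic subgroup, and put $B_J=B\cap L_J$.

We call $G$ \textbf{admissible} if one of the following holds:
\begin{itemize}
\item[(A)] $\bG$ is a direct product of general linear groups;
\item[(B)] $q>3|\Phi|+1$.
\end{itemize}
Both conditions are inherited by every $L_J$. \textbf{From now on, $G$ is admissible.}

The elements of $\cC=G/B$ are the maximal flags, which we simply call \emph{flags}. A \emph{residue} of type $J$ is a set $gP_J/B$, and it is a \emph{panel} if $|J|=1$. Every panel has $q+1$ flags. For a residue $R$, we write $G_R$ for its stabilizer and $U_R$ for the unipotent radical of $G_R$. The group $U_R$ acts trivially on $R$, and $R$ is the building of $L_R=G_R/U_R$. A single flag $c$ is a residue of type $\emptyset$, so $G_c$ and $U_c$ are defined as well.

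We use two standard properties of the gallery distance \cite{AB08}. First, the maximal distance from a flag $c$ is $N$, and the $G_c$-orbit of a flag $e$ has size $q^{\dist(c,e)}$. Secondly, every residue $R$ contains a unique flag $\proj_Rc$ such that
\begin{equation}\label{eq:gate}
\dist(c,e)=\dist(c,\proj_Rc)+\dist(\proj_Rc,e)\qquad\text{for all }e\in R.
\end{equation}
In particular, an element that fixes $c$ and stabilizes $R$ also fixes $\proj_Rc$.

\medskip
For $w\in W$, put $\eps_w=(-1)^{\ell(w)}$ and choose an $F$-stable maximal torus $\bT_w$ of type $w$. We take $\bT_w$ inside $\bL_J$ for the smallest $J$ with $w\in W_J$, so that $\bT_1=\bT$. Let $\bM_w$ be the centralizer of the maximal split subtorus of $\bT_w$. It is a Levi subgroup of an $F$-stable parabolic subgroup, and it lies in $\bL_J$ whenever $w\in W_J$.

For $H\in\{M_w,L_J,G\}$ and $\theta\in\Irr(T_w)$, let $R_w^H(\theta)$ be the Deligne-Lusztig character. We extend $R_w^H$ linearly to all functions on $T_w$, and we write $R_w=R_w^G$. A linear combination of the $R_w(\theta)$ is called \emph{uniform}. Parts (a)--(d) below are from \cite{DL76}, see also \cite[Chapter 7]{Carter85}. For the non-singular case of (d), see \cite[Proposition 7.4]{DL76}. Part (e) goes back to Green \cite{Green55}, see \cite[Chapter 15]{DM91}.

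\begin{theorem}\label{thm:DL}
\begin{itemize}
\item[(a)] If $g\in G$ has semisimple part $s$, then $R_w(\varphi)(g)$ depends only on the values of $\varphi$ at the $G$-conjugates of $s$ in $T_w$.
\item[(b)] We have $\sum_wR_w(1)=|W|\cdot1_G$ and $\sum_w\eps_wR_w(1)=|W|\cdot\St$. The Steinberg character $\St$ has degree $|U|$ and vanishes at all unipotent elements other than $1$.
\item[(c)] If $w\in W_J$, then $R_w(\theta)$ is obtained from $R_w^{L_J}(\theta)$ by inflating to $P_J$ and inducing to $G$. In the same way, $R_w^{L_J}(\theta)$ is parabolically induced from $R_w^{M_w}(\theta)$. In particular, $R_1(1)$ is the permutation character on $\cC$.
\item[(d)] If $\theta$ is in general position or non-singular with respect to $\bM_w$, then $\eps_wR_w^{M_w}(\theta)$ is the character of a representation.
\item[(e)] In case (A), every class function on $G$ is uniform.
\end{itemize}
\end{theorem}

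We also need two results on the projective line.

\begin{theorem}[\cite{MS11,LPSX18}]\label{thm:rankone}
Let $H$ be $\PGL_2(q)$, or $\PSL_2(q)$ with $q>3$ odd. The largest intersecting sets for the action of $H$ on the projective line are the cosets of point stabilizers.
\end{theorem}

The second result follows from the classification of flocks of hyperbolic quadrics by Bader, Lunardon and Thas. A short proof is in \cite{EM21}. We use it only for $q=7$.

\begin{theorem}\label{thm:sharply}
Every subset of $\PGL_2(q)$ that is sharply transitive on the projective line is a coset of a subgroup.
\end{theorem}

\section{The smallest eigenvalue}\label{sec:bound}

We will weight the edges of the derangement graph by a class function, as is done in \cite{EFP11,MST16,ES23}. The choice of the function rests on the fact that the two sums in Theorem~\ref{thm:DL}(b) differ only in their signs.

For $w\in W$, put
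\[A_w=\{t\in T_w: t^{q-1}=1\}.\]
This group is isomorphic to the group of fixed points of $w$ on $T$, so $|A_w|\leq|T|$. If $g$ fixes a flag, then its semisimple part $s$ is conjugate into $T$, and hence $s^{q-1}=1$. Theorem~\ref{thm:DL}(a) gives the following.
\begin{equation}\label{eq:restrict}
\text{If $g$ fixes a flag, then $R_w(\varphi)(g)$ depends only on $\varphi|_{A_w}$.}
\end{equation}

\begin{lemma}\label{lem:extend}
Let $w\in W$.
\begin{itemize}
\item[(a)] Every $\eta\in\Irr(A_w)$ extends to some $\theta\in\Irr(T_w)$ for which $\eps_wR_w^{M_w}(\theta)$ is the character of a representation.
\item[(b)] If $w\neq1$ and $q>2$, then $|A_w|<|T|$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Case (A).} Let $k_1,k_2,\dots$ be the cycle lengths of $w$. Then
\[M_w\cong\prod_i\GL_{k_i}(q),\qquad T_w\cong\prod_i\F_{q^{k_i}}^*,\qquad A_w\cong\prod_i\F_q^*,\]
which gives (b). A character of $\F_q^*$ has $1+q+\dots+q^{k-1}$ extensions to $\F_{q^k}^*$. At most $\sum_{1\leq j\leq k/2}(q^j-1)$ characters of $\F_{q^k}^*$ have fewer than $k$ Galois conjugates, and this number is smaller. So $\eta$ has an extension in general position, and (a) follows from Theorem~\ref{thm:DL}(d).

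\textbf{Case (B).} We may assume that $w\neq1$. Let $Y$ be the cocharacter lattice of $\bT_w$. The map $F$ acts on $Y$ as $qv$, where $v$ is conjugate to $w$ in the Weyl group, and $T_w\cong Y/(qv-1)Y$. The coroots of $\bM_w$ are the coroots in $V=(v-1)(Y\otimes\mathbb Q)$. If $t_\alpha\in T_w$ denotes the image of $\alpha^\vee$, then $\theta$ is non-singular precisely when $\theta(t_\alpha)\neq1$ for all $\alpha^\vee\in V$ \cite[Section 5]{DL76}.

Put $\|y\|=\max_{\beta\in\Phi}|\langle\beta,y\rangle|$. This is a $W$-invariant norm on the span of the coroots, and that span contains $V$. It takes integer values on $Y$, and it is at most $3$ on every coroot.

Let $\alpha^\vee\in V$ and let $k$ be the order of $t_\alpha$ in $T_w/A_w$. Then $k(q-1)\alpha^\vee=(qv-1)y$ for some $y\in Y$. The map $qv-1$ is invertible over $\mathbb Q$ and preserves $V$, so $0\neq y\in V$. From $\|(qv-1)y\|\geq(q-1)\|y\|$ we get $\|y\|\leq3k$. Moreover,
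\[(v-1)y=(q-1)(k\alpha^\vee-vy),\]
and the left side is a non-zero element of $V$. Hence $q-1\leq\|(v-1)y\|\leq6k$.

As $\theta$ runs over the extensions of $\eta$, the value $\theta(t_\alpha)$ takes $k$ different values equally often. So $\theta(t_\alpha)=1$ for a proportion of at most $6/(q-1)$ of the extensions. There are at most $N$ pairs $\pm\alpha$ to consider, and $6N<q-1$. Therefore some extension is non-singular, which proves (a).

For (b), take a coroot $\beta^\vee$ that is moved by $v$. Then $0<\|(v-1)\beta^\vee\|\leq6<q-1$. So $v$ acts non-trivially on $Y/(q-1)Y$, which means that $w$ acts non-trivially on $T$.
\end{proof}

For each pair $(w,\eta)$, we fix an extension $\theta_{w,\eta}$ as in Lemma~\ref{lem:extend}(a).

\begin{defin}\label{def:rho}
For $w\in W$, $\eta\in\Irr(A_w)$ and $J\subseteq I$, put
\[a_{w,\eta}=\frac{|T|}{|A_w|}-\eps_w\delta_{\eta,1},\qquad
\rho_J=\frac1{|W_J|}\sum_{w\in W_J}\ \sum_{\eta\in\Irr(A_w)}a_{w,\eta}\,\eps_wR_w^{L_J}(\theta_{w,\eta}),\]
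and write $\rho=\rho_I$. An irreducible representation of $L_J$ is \textbf{forbidden} if its character has a positive coefficient in $\rho_J$.
\end{defin}

We have $a_{w,\eta}\geq0$, and each $\eps_wR_w^{L_J}(\theta_{w,\eta})$ is a character by Theorem~\ref{thm:DL}(c). So $\rho_J$ is a non-negative combination of characters. Note also that $\rho_J$ is just the function $\rho$ of the admissible group $L_J$. Hence the results of this section apply to $L_J$ and $\rho_J$ as well.

\begin{prop}\label{prop:weights}
If $g\in G$ fixes a flag, then $1+\rho(g)$ equals $|B|$ for $g=1$, and $0$ otherwise.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:DL}(b), we have $1+\rho=\frac1{|W|}\sum_wR_w(\varphi_w)$, where
\[\varphi_w=1+\eps_w\sum_\eta a_{w,\eta}\theta_{w,\eta}.\]
The restriction of $\varphi_w$ to $A_w$ is $\eps_w\frac{|T|}{|A_w|}\sum_\eta\eta$. This function equals $\eps_w|T|$ at the identity and $0$ elsewhere. Thus $1+\rho(g)=0$ if $g$ fixes a flag and is not unipotent. If $g$ is unipotent, then
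\[1+\rho(g)=\frac{|T|}{|W|}\sum_w\eps_wR_w(1)(g)=|T|\,\St(g).\qedhere\]
\end{proof}

It follows that the matrix with entries $1+\rho(g^{-1}h)-|B|\delta_{g,h}$ is a Hermitian weighted adjacency matrix of the derangement graph. Its eigenvalues are at least $-|B|$, and the eigenspace of $-|B|$ comes from the non-trivial representations that are not forbidden. We need the resulting ratio bound for functions as well as for sets.

\begin{theorem}\label{thm:ratio}
Let $f:G\to\mathbb R$ be a function whose support is intersecting. Then
\[\Big(\sum_gf(g)\Big)^2\leq|B|\sum_gf(g)^2,\]
with equality if and only if $\sum_gf(g)\pi(g)=0$ for every forbidden representation $\pi$. In particular, every intersecting set has at most $|B|$ elements.
\end{theorem}

\begin{proof}
Write $\rho=\sum_\pi m_\pi\operatorname{tr}\pi$, where the $\pi$ are unitary and irreducible and $m_\pi\geq0$. By Proposition~\ref{prop:weights},
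\[|B|\sum_gf(g)^2=\sum_{g,h}f(g)f(h)\big(1+\rho(g^{-1}h)\big)
=\Big(\sum_gf(g)\Big)^2+\sum_\pi m_\pi\Big\|\sum_gf(g)\pi(g)\Big\|^2,\]
where the norm is the Hilbert-Schmidt norm. For the last claim, take $f=\mathbf 1_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Repeat the construction with $A_w$ replaced by its subgroup $\{t\in T_w:t^d=1\}$, and with $|T|$ replaced by $d^r$. This subgroup has order at most $d^r$, so the new coefficients are non-negative. Its characters extend to $A_w$, so Lemma~\ref{lem:extend}(a) still applies. Among the elements whose semisimple part has order dividing $d$, the new function $1+\rho$ equals $d^r|U|$ at the identity and $0$ elsewhere. The computation in Theorem~\ref{thm:ratio} then gives the bound. It is attained by the subgroup $\{t\in T:t^d=1\}U$.
\end{proof}

We call an intersecting set $S$ \textbf{extremal} if $|S|=|B|$ and $1\in S$. Every largest intersecting set is a translate of an extremal set. All elements of an extremal set fix a flag, and Theorem~\ref{thm:ratio} gives
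\begin{equation}\label{eq:forbidden}
\sum_{g\in S}\pi(g)=0\qquad\text{for every forbidden }\pi.
\end{equation}

\begin{lemma}\label{lem:uniform}
Let $q>2$ and let $S$ be extremal. Then $\sum_{g\in S}\chi(g)=\sum_{g\in B}\chi(g)$ for every uniform function $\chi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:extend}(b), we have $a_{w,\eta}>0$ unless $(w,\eta)=(1,1)$. For all other pairs, \eqref{eq:forbidden} shows that $R_w(\theta_{w,\eta})$ sums to zero over $S$. By \eqref{eq:restrict}, so does $R_w(\theta)$ for every $(w,\theta)\neq(1,1)$. The first identity in Theorem~\ref{thm:DL}(b) now shows that $R_1(1)$ sums to $|W||B|$ over $S$. These values do not depend on $S$, and $B$ is extremal.
\end{proof}

\section{Eigenvectors from parabolic quotients}\label{sec:quotient}

Throughout this section, $S$ is an extremal set. We compare the derangement graph of $G$ with the much smaller derangement graph of a Levi quotient.

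\subsection{Step 1: lift eigenvectors from the quotient}

Take a matrix coefficient of a forbidden representation of $L_J$. We can view it as a $U_J$-invariant function on $P_J$ and extend it by zero to $G$. The resulting vector turns out to be a combination of matrix coefficients of forbidden representations of $G$, and so it gives a linear equation for $S$. For $g\in P_J$, let $\bar g$ denote its image in $L_J$.

\begin{lemma}\label{lem:lift}
If $\sigma$ is a forbidden representation of $L_J$, then $\sum_{g\in S\cap P_J}\sigma(\bar g)=0$.
\end{lemma}

\begin{proof}
The representation $\sigma$ occurs in some $\eps_wR_w^{L_J}(\theta_{w,\eta})$ with $w\in W_J$ and $a_{w,\eta}>0$. By Theorem~\ref{thm:DL}(c), every constituent of $\Pi=\Ind_{P_J}^G\sigma$ occurs in $\eps_wR_w(\theta_{w,\eta})$, and is therefore forbidden for $G$. So $\sum_{g\in S}\Pi(g)=0$ by \eqref{eq:forbidden}.

Write $\Pi(g)$ as a block matrix indexed by the cosets of $P_J$. The diagonal block of the trivial coset is $\sigma(\bar g)$ if $g\in P_J$, and $0$ otherwise. The lemma follows.
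\end{proof}

\subsection{Step 2: pass to the residues}

\begin{prop}\label{prop:descend}
Let $R$ be a residue. The image of $S\cap G_R$ in $L_R$ is an extremal set of $L_R$, and all its elements have the same number of preimages in $S\cap G_R$.
\end{prop}

\begin{proof}
Conjugates of $S$ are extremal, so we may assume that $G_R=P_J$. For $l\in L_J$, put $f(l)=|S\cap lU_J|$. The support $X$ of $f$ is the image in question, and it contains $1$.

If $g,h\in S\cap P_J$, then $g^{-1}h$ stabilizes $R$ and fixes some flag $c$. Hence it fixes the flag $\proj_Rc$ of $R$. So $X$ is intersecting in $L_J$, and $|X|\leq|B_J|$.

By Lemma~\ref{lem:lift}, the function $f$ attains equality in Theorem~\ref{thm:ratio} for the group $L_J$. Together with the Cauchy-Schwarz inequality, this gives
\[|B_J|\sum_lf(l)^2=\Big(\sum_lf(l)\Big)^2\leq|X|\sum_lf(l)^2\leq|B_J|\sum_lf(l)^2.\]
We conclude that $|X|=|B_J|$ and that $f$ is constant on $X$.
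\end{proof}

\subsection{Step 3: define a weight on the flags}

\begin{defin}
The \textbf{weight} of a flag $c$ is $\mu(c)=|S\cap G_c|/|S|$.
\end{defin}

\begin{lemma}\label{lem:weight}
\begin{itemize}
\item[(a)] For every flag $c$, we have $\mu(c)=|S\cap U_c|/|U|\geq q^{-N}$.
\item[(b)] Let $R$ be a residue such that every extremal set of $L_R$ is a Borel subgroup. Then there is a flag $c_R\in R$ with
\[\mu(c)=\mu(c_R)\,q^{-\dist(c_R,c)}\qquad\text{for all }c\in R.\]
\item[(c)] If the residue in (b) is a panel, then $|S\cap U_R|=|S\cap U_{c_R}|/q$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:descend} to the residue $\{c\}$. It shows that $|S\cap G_c|=|T|\,|S\cap U_c|$. Since $|S|=|T||U|$ and $1\in S\cap U_c$, we obtain (a).

In (b), the set $S\cap G_R$ maps, with fibres of equal size, onto the stabilizer in $L_R$ of some flag $c_R$. The orbit of $c\in R$ under this stabilizer has size $q^{\dist(c_R,c)}$. So a proportion $q^{-\dist(c_R,c)}$ of the elements of $S\cap G_R$ fix $c$. As $G_c\leq G_R$, this proves (b).

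For (c), note that $U_{c_R}/U_R$ is a subgroup of order $q$ of that stabilizer.
\end{proof}

We call $c_R$ the \textbf{top} of $R$.

\subsection{Summary}

It remains to find a flag of weight $1$, since $\mu(c)=1$ means that $S=G_c$. By Lemma~\ref{lem:weight}(a), it is enough to find flags $c_0$ and $c$ with
\begin{equation}\label{eq:goal}
\mu(c_0)\geq q^N\mu(c).
\end{equation}
Lemma~\ref{lem:weight}(b) supplies a factor $q$ inside every panel. We have to show that $N$ of these factors accumulate.

\section{Application in each rank}\label{sec:ranks}

We prove the following statement by induction on the rank. Together with Theorem~\ref{thm:ratio}, it implies Theorems~\ref{thm:GL} and~\ref{thm:Lie}.

\begin{theorem}\label{thm:classification}
Every extremal set $S$ of an admissible group is the stabilizer of a flag.
\end{theorem}

\subsection{Rank at most one}

In rank zero we have $G=B$, and there is nothing to prove. In rank one, let $K$ be the kernel of the action on the $q+1$ flags. The set $SK$ is intersecting, so $S=SK$. In case (A), the quotient $G/K$ is $\PGL_2(q)$. In case (B), it is $\PGL_2(q)$ or $\PSL_2(q)$, and $q>7$. The claim now follows from Theorem~\ref{thm:rankone}.

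\subsection{Rank two}

Here the building is a generalized $m$-gon with $m=N$ and $|W|=2m$, and every flag lies in two panels.

First let $q=2$. Then $G$ is $\GL_2(2)\times\GL_2(2)$ or $\GL_3(2)$. In the first group, both projections of $S$ are intersecting, so they have at most two elements. As $|S|=4$, the set $S$ is the product of two Borel subgroups. In the second group, $|S|=8$ and all quotients of elements of $S$ are $2$-elements. Now $\GL_3(2)\cong\PSL_2(7)$ acts on a projective line with $8$ points, and the point stabilizers have order $21$. So $S$ is sharply transitive on this line. By Theorem~\ref{thm:sharply}, it is a subgroup of order $8$, that is, a Borel subgroup of $\GL_3(2)$.

\textbf{Assume for the rest of this subsection that $q>2$.} By the case of rank one, every panel has a top. A flag is a \textbf{peak} if it is the top of both its panels. Let $x$ be the total weight of the peaks.

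\begin{lemma}\label{lem:peaks}
We have $\sum_{c\in\cC}\mu(c)=2m$ and $x<m/(m-1)$.
\end{lemma}

\begin{proof}
The sum of all weights is the average of the permutation character $R_1(1)$ over $S$. We saw in the proof of Lemma~\ref{lem:uniform} that this average is $|W|=2m$.

Let $c$ be a flag with panels $R$ and $R'$, and let $g\in U_c$. Suppose that $g$ fixes a flag $e\neq c$. Projecting $e$ onto the two panels, we see that $g$ fixes a second flag of $R$ or of $R'$. Since $U_c/U_R$ acts regularly on $R\setminus\{c\}$, and likewise for $R'$, it follows that $g\in U_R\cup U_{R'}$. So the elements of $U_c$ that fix exactly one flag are those outside $U_R\cup U_{R'}$. There are $(1-1/q)^2|U|$ of them.

Let $\nu$ be the number of unipotent elements of $S$ that fix exactly one flag. If $c$ is a peak, then Lemma~\ref{lem:weight}(a) and (c) show that at least $(1-2/q)\mu(c)|U|$ elements of $S\cap U_c$ fix only $c$. Summing over the peaks, we find
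\[(1-2/q)\,x\,|U|\leq\nu.\]

In case (A), every class function is uniform, so Lemma~\ref{lem:uniform} gives $\nu=(1-1/q)^2|U|$. As $m\leq3$, we obtain
\[x\leq1+\frac1{q(q-2)}\leq\frac43<\frac m{m-1}.\]

In case (B), let $\delta_1$ be the characteristic function of the identity of $T_w$. By Theorem~\ref{thm:DL}(a) and (b), the uniform function $\frac1{|W|}\sum_wR_w(\delta_1)$ is the characteristic function of the unipotent elements. So $S$ has exactly $|U|$ unipotent elements by Lemma~\ref{lem:uniform}, and $\nu\leq|U|$. Hence $x\leq q/(q-2)$, which is less than $m/(m-1)$ because $q>2m$.
\end{proof}

Let $\mu_0$ be the largest weight. The weights of adjacent flags are equal or differ by a factor $q$, so every weight has the form $\mu_0q^{-j}$ with $j$ a non-negative integer. We call $j$ the \emph{level} of the flag, and we let $k$ be the largest level. The level of a panel is the level of its top, and it is at most $k-1$.

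Let $Y_j$ be the sum of $\mu(c_R)$ over the panels $R$ of level $j$, and put $Y_{-1}=0$. In a panel $R$, the $q$ flags other than $c_R$ have total weight $\mu(c_R)$. Every flag lies in two panels, so
\begin{equation}\label{eq:levels}
\sum_{j=0}^{k-1}Y_j=\frac12\sum_R\sum_{c\in R}\mu(c)=\sum_{c\in\cC}\mu(c)=2m.
\end{equation}
Let $\tau(c)\in\{0,1,2\}$ be the number of panels with top $c$. With both sums taken over the flags of level $j$, we have
\[Y_j=\sum_c\tau(c)\mu(c)\qquad\text{and}\qquad Y_{j-1}=\sum_c\big(2-\tau(c)\big)\mu(c).\]
So $Y_j-Y_{j-1}$ is at most twice the total weight of the peaks of level $j$. Adding these inequalities gives $Y_j\leq2x$ for all $j$. Now \eqref{eq:levels} and Lemma~\ref{lem:peaks} show that $k\geq m/x>m-1$. Hence $k\geq m=N$, and \eqref{eq:goal} holds.

\subsection{Rank at least three}

Lemma~\ref{lem:weight}(b) now applies to all residues of rank at most two. We pass from these residues to the whole building by a standard type of argument, compare the theory of codistances in \cite{MVM09}.

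Let $c_0$ be a flag of largest weight. We claim that
\begin{equation}\label{eq:global}
\mu(c)=\mu(c_0)\,q^{-\dist(c_0,c)}\qquad\text{for all }c\in\cC.
\end{equation}
The flag $c_0$ is the top of each of its panels, so \eqref{eq:global} holds up to distance $1$. Suppose that it holds up to distance $k\geq1$, and let $\dist(c_0,c)=k+1$. The last three flags of a minimal gallery from $c_0$ to $c$ lie in a residue $R$ of rank two. Put $e=\proj_Rc_0$, so that $\dist(c_0,e)\leq k-1$.

By \eqref{eq:gate}, every neighbour of $e$ in $R$ has distance $\dist(c_0,e)+1\leq k$ from $c_0$. By the induction hypothesis, its weight is smaller than that of $e$. On the other hand, every flag of $R$ other than $c_R$ has a neighbour in $R$ of larger weight. Therefore $e=c_R$, and
\[\mu(c)=\mu(e)\,q^{-\dist(e,c)}=\mu(c_0)\,q^{-\dist(c_0,e)-\dist(e,c)}=\mu(c_0)\,q^{-\dist(c_0,c)}.\]
This proves \eqref{eq:global}. Taking $c$ at distance $N$ from $c_0$, we obtain \eqref{eq:goal}. Hence $S=G_{c_0}$, and the proof of Theorem~\ref{thm:classification} is complete. \qed

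\end{document}
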